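\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def \To{\longrightarrow}
\def \gr{\operatorname{gr}}
\def \id{\operatorname{id}}
\def \D{\Delta}
\def \e{\varepsilon}
\def \M{\mathrm{M}}
\def \S{\mathcal{S}}
\def \g{\mathfrak{g}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\large \bf A SHORT PROOF OF THE QUIVER THEOREM\\ FOR DUAL QUASI-HOPF ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Huang's theorem that a path
coalgebra carries a dual quasi-Hopf structure exactly when its quiver
is a Hopf quiver, and that every coradically graded pointed dual
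quasi-Hopf algebra embeds into such a structure. The proof uses no
theory of Hopf or Majid bimodules and no formula for the
quasi-antipode in terms of the reassociator.
\end{abstract}

\section{Introduction}

Majid algebras, also called dual quasi-Hopf or coquasi-Hopf algebras,
are the duals of Drinfeld's quasi-Hopf algebras \cite{d}. Their
product is associative only up to conjugation by a functional. Their
coproduct is coassociative, so the pointed ones can be studied through
quivers and path coalgebras.

For Hopf algebras this was done by Cibils and Rosso \cite{cr} and by
Van Oystaeyen and Zhang \cite{voz}. Huang \cite{h} extended the theory
to Majid algebras, and his main theorem has two parts. The first says
that a path coalgebra $kQ$ has a Majid algebra structure, graded or
not, precisely when $Q$ is a Hopf quiver
\cite[Theorem 3.1, Corollary 3.5]{h}. The second says that the
associated graded of a pointed Majid algebra embeds into such a
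structure on a unique Hopf quiver, with all vertices and arrows in the
image \cite[Theorem 3.4]{h}.

The earlier proofs go through bimodules. For existence in the first
part, \cite{h} quotes \cite{cr}, which uses the classification of Hopf
bimodules over a group and Takeuchi's theorem on antipodes. For the
second part, one extracts a Majid bimodule from the algebra and builds
from it a product and a quasi-antipode on $kQ.$ The ungraded case of
the first part is then deduced from the second. In \cite{h} the
verification of the quasi-antipode and the proof of the embedding are
omitted. Detailed treatments, for more general coradicals, were given
recently by Yu \cite{y} and by Yu and Zhen
\cite[Proposition 2.10, Theorem 3.7]{yz}. The latter obtain the
quasi-antipode from the fundamental theorem for Majid bimodules and
the Drinfeld twist. They check it in degree one by two long
computations, and in higher degrees from the definition of the
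product.

We work over an arbitrary field $k.$ In Section 3 we prove both parts
from two observations. First, multiplication by a group-like element
is an automorphism of the whole coalgebra. This determines the shape
of the quiver without any grading. Second, the quasi-antipode need not
be rebuilt: the given algebra already has one on vertices and arrows,
and the identities (\ref{key}) below carry its axioms to all paths.
Apart from elementary coalgebra theory, including the basic properties
of the coradical filtration, we quote nothing. In particular the
theorem of Cibils and Rosso is proved along the way. Section 4, which
is not needed for the main theorem, recovers two further results of
\cite{h}.

Several ingredients are old. Lemma \ref{ext} is a case of Nichols'
universal property of cotensor coalgebras \cite{n}, which is also the
source of the product in \cite{cr,voz,h,yz}. Translation by
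group-likes is a standard device, and \cite{h} applies it to the span
of the arrows. Our use of (\ref{key}) is dual to the familiar practice
of checking an antipode on algebra generators.

\section{Majid Algebras and Path Coalgebras}

We write $\D(a)=a_1 \otimes a_2,$ and $*$ denotes convolution. Graded
spaces have the form $C=\bigoplus_{n \ge 0}C(n).$ We put
$C_{\le 1}=C(0) \oplus C(1)$ and write $\pi$ for the projection onto
$C(1).$ Tensor products carry the total degree, $k$ lies in degree
zero, and graded maps preserve degrees. Thus a graded functional
vanishes in positive degrees.

\subsection{Majid Algebras}

A Majid algebra is a coalgebra $H$ with a coalgebra map
$\M: H \otimes H \To H,$ $a \otimes b \mapsto ab,$ a group-like
element $1,$ a coalgebra map $\S: H^{cop} \To H,$ functionals
$\alpha,\beta$ on $H,$ and a convolution-invertible functional $\Phi$
on $H^{\otimes 3},$ subject to
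\begin{gather}
a_1(b_1c_1)\Phi(a_2,b_2,c_2)=\Phi(a_1,b_1,c_1)(a_2b_2)c_2, \label{ass}\\
1a=a=a1, \label{unit}\\
\begin{split}
&\Phi(a_1,b_1,c_1d_1)\Phi(a_2b_2,c_2,d_2)\\
&\qquad =\Phi(b_1,c_1,d_1)\Phi(a_1,b_2c_2,d_2)\Phi(a_2,b_3,c_3),
\end{split} \label{pent}\\
\Phi(a,1,b)=\e(a)\e(b), \label{norm}\\
\S(a_1)\alpha(a_2)a_3=\alpha(a)1, \qquad
a_1\beta(a_2)\S(a_3)=\beta(a)1, \label{anti}\\
\begin{split}
\Phi(a_1,\S(a_3),a_5)\beta(a_2)\alpha(a_4)&=\e(a),\\
\Phi^{-1}(\S(a_1),a_3,\S(a_5))\alpha(a_2)\beta(a_4)&=\e(a).
\end{split} \label{zig}
\end{gather}
It is graded if all its structure maps are graded. Hopf algebras are
the case in which $\Phi,\alpha,\beta$ are counits.

For an invertible functional $\varphi$ on any coalgebra, the map
$$I_\varphi(c)=\varphi(c_1)\,c_2\,\varphi^{-1}(c_3)$$
is a coalgebra automorphism with inverse $I_{\varphi^{-1}}.$ It is
graded when $\varphi$ is. In this notation (\ref{ass}) becomes
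\begin{equation}\label{conj}
\M \circ (\id \otimes \M)=\M \circ (\M \otimes \id) \circ I_\Phi .
\end{equation}

Suppose that $H$ is pointed, so that its coradical is $H_0=kG$ with
$G$ the set of group-likes. For $n \ge 1,$ the term $H_{n-1}$ of the
coradical filtration is the kernel of the map
$H \To (H/H_0)^{\otimes n}$ induced by the iterated coproduct
$\D^{(n-1)}.$ One has $H=\bigcup_n H_n$ and
$\D(H_n) \subseteq \sum_i H_i \otimes H_{n-i}$
\cite[Section 5.2]{mont}. By the description of $H_{n-1},$ the graded
coalgebra $\gr H=H_0 \oplus H_1/H_0 \oplus \cdots$ has the property
that
\begin{equation}\label{inj}
\pi^{\otimes n}\D^{(n-1)}: \ H_n/H_{n-1} \To (H_1/H_0)^{\otimes n}
\quad \text{is injective for } n \ge 1.
\end{equation}

We recall why $\gr H$ is a graded Majid algebra (cf.\ \cite{h,ap}).
When an element of $H_i \otimes H_j$ is comultiplied into $i+j+1$
factors, each term has a factor in $H_0 \otimes H_0,$ and $\M$ sends
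that factor into $H_0.$ Hence $H_iH_j \subseteq H_{i+j},$ and likewise
$\S(H_i) \subseteq H_i.$ So all structure maps are filtered. The
axioms pass to $\gr H$ because $\gr$ respects composition and tensor
products.

\subsection{Hopf Quivers and Path Coalgebras}

Let $Q$ be a quiver and $Q_n$ its set of paths of length $n,$ so that
$Q_0$ is the set of vertices and $Q_1$ the set of arrows. Write
$N(x,y)$ for the number of arrows $x \to y.$ The path coalgebra
$kQ=\bigoplus_n kQ_n$ is graded by length. Its counit is $1$ on
vertices and $0$ on other paths, and
$$\D(r)=\sum_{r=p \circ q} p \otimes q,$$
where $p \circ q$ is the path $q$ followed by the path $p.$ Thus
$\D(e)=y \otimes e+e \otimes x$ for an arrow $e:x \to y,$ and the
group-likes are the vertices. For $n \ge 1$ we regard $kQ_n$ as a
subspace of $(kQ_1)^{\otimes n}$ by means of
$\pi^{\otimes n}\D^{(n-1)},$ which lists the arrows of a path.

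Let $G$ be a group and $R$ a ramification datum, that is, a function
on $G$ which is constant on conjugacy classes and whose values are
cardinals. The Hopf quiver $Q(G,R)$ has vertex set $G$ and
$N(x,y)=R(yx^{-1}).$ No finiteness is assumed. A quiver is a Hopf
quiver exactly when $Q_0$ has a group structure such that
\begin{equation}\label{inv}
N(gx,gy)=N(x,y)=N(xg,yg) \quad \text{for all } g,x,y \in Q_0.
\end{equation}
Indeed, the second equality makes $N(x,y)$ a function of $yx^{-1},$
and the first makes that function invariant under conjugation.

A subcoalgebra of $kQ$ is called large if it contains $(kQ)_{\le 1}.$
The next two lemmas are well known, see \cite{cm} and \cite{n}. We
include their proofs.

\begin{lemma}\label{count}
An isomorphism between large subcoalgebras of $kQ$ and $kQ'$ restricts
to a bijection $Q_0 \To Q'_0$ which preserves the numbers $N(x,y).$
\end{lemma}

\noindent{\bf Proof:} Let $C \subseteq kQ$ be large. Its group-likes
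are the vertices. Put
$P(x,y)=\{c \in C \mid \D(c)=y \otimes c+c \otimes x\}.$ The
coefficient of a path $p \circ q$ in $c$ equals that of $p \otimes q$
in $\D(c).$ So the only nontrivial paths occurring in an element of
$P(x,y)$ are arrows $x \to y,$ and all these arrows lie in $P(x,y).$
Hence $N(x,y)$ is the dimension of the image of $P(x,y)$ in $C/kQ_0,$
which isomorphisms preserve. \hfill$\square$

\begin{lemma}\label{ext}
Let $C$ be a graded coalgebra. Every graded coalgebra map
$f:C_{\le 1} \To kQ$ extends uniquely to a graded coalgebra map
$F:C \To kQ.$ On $C(n),$ $n \ge 1,$ it is given by
$F=(f\pi)^{\otimes n}\D^{(n-1)}.$
\end{lemma}

\noindent{\bf Proof:} The formula is forced, since $F$ must commute
with $\pi$ and $\D.$ For existence, write $f(c)=\sum_p f_p(c)p$ with
$p$ ranging over vertices and arrows, and extend the functionals $f_p$
by zero in degrees at least two. As $f$ is a coalgebra map, the $f_x,$
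$x \in Q_0,$ are orthogonal idempotents of $C^*,$ and
$f_y*f_e=f_e=f_e*f_x$ for each arrow $e:x \to y.$ For a path
$p=e_n \circ \cdots \circ e_1$ put $f_p=f_{e_n}*\cdots*f_{e_1}.$ Then
$f_p*f_q$ is $f_{p \circ q}$ if $p \circ q$ is defined, and is zero
otherwise. This says that $F(c)=\sum_p f_p(c)p,$ summed over all
paths, is comultiplicative. The sum is finite, because on $C(n)$ it is
the expansion of the stated formula. The counit is preserved since $F$
is graded and extends $f.$ \hfill$\square$

\section{The Quiver Theorem for Majid Algebras}

We begin with the question of which path coalgebras are Majid
algebras. Condition (2) below is taken as the definition of a Hopf
quiver in \cite{h}, so the statement covers either definition.

\begin{theorem}\label{main1}
For a quiver $Q$ the following are equivalent.
\begin{enumerate}
\item[(1)] $Q$ is a Hopf quiver $Q(G,R).$
\item[(2)] The coalgebra $kQ$ has a graded Hopf algebra structure.
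\item[(3)] The coalgebra $kQ$ has a graded Majid algebra structure.
\item[(4)] The coalgebra $kQ$ has a Majid algebra structure.
\end{enumerate}
\end{theorem}

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial.

\medskip

\noindent{\bf Proof of (4)$\Rightarrow$(1):} The set $Q_0$ of
group-likes contains $1$ and is closed under $\M$ and $\S.$ The
invertible functional $\Phi$ is nonzero on group-likes, so (\ref{ass})
makes $Q_0$ a monoid. By (\ref{zig}) we have
$\alpha(g)\beta(g) \ne 0$ for $g \in Q_0,$ so $\S(g)$ is inverse to
$g$ by (\ref{anti}). Thus $Q_0$ is a group.

The maps $\lambda_g(a)=ga$ and $\rho_g(a)=ag$ are coalgebra
endomorphisms of $kQ.$ Evaluating (\ref{conj}) on
$g^{-1} \otimes g \otimes a$ and on $a \otimes g \otimes g^{-1}$ gives
$$\lambda_{g^{-1}}\lambda_g=I_{\Phi(g^{-1},g,-)}, \qquad
\rho_{g^{-1}}\rho_g=I_{\Phi(-,g,g^{-1})}^{-1}.$$
These composites are bijective, and so are those with $g$ and $g^{-1}$
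exchanged. Hence $\lambda_g$ and $\rho_g$ are automorphisms, and Lemma
\ref{count} gives (\ref{inv}). \hfill$\square$

\medskip

Both the remaining implication and the embedding theorem come from the
fact that the axioms need only be checked on vertices and arrows.

\begin{proposition}\label{low}
Let $T=kQ.$ Suppose given a vertex $1,$ graded functionals
$\alpha,\beta$ on $T,$ an invertible graded functional $\Phi$ on
$T^{\otimes 3},$ and graded coalgebra maps
$$\M:(T \otimes T)_{\le 1} \To T, \qquad \S:(T^{cop})_{\le 1} \To T.$$
If (\ref{ass})--(\ref{zig}) hold for arguments of total degree at most
one, then these data extend uniquely to a graded Majid algebra
structure on $T.$
\end{proposition}

\noindent{\bf Proof:} Extend $\M$ and $\S$ by Lemma \ref{ext}. The
axioms (\ref{conj}) and (\ref{unit}) equate graded coalgebra maps into
$T,$ so they hold by the uniqueness in that lemma. The axioms
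(\ref{pent}), (\ref{norm}) and (\ref{zig}) equate graded functionals,
so in positive degrees they read $0=0.$

For (\ref{anti}) we must show that the graded maps
$$u(a)=\S(a_1)\alpha(a_2)a_3, \qquad v(a)=a_1\beta(a_2)\S(a_3)$$
vanish in positive degrees. They vanish in degree one by hypothesis,
so $\pi u=\pi v=0.$ Since $\M$ preserves the coproduct and $\S$
reverses it,
\begin{equation}\label{key}
\begin{split}
\D u(a)&=\S(a_2)\alpha(a_3)a_4 \otimes \S(a_1)a_5
        =u(a_2) \otimes \S(a_1)a_3,\\
\D v(a)&=a_1\S(a_5) \otimes a_2\beta(a_3)\S(a_4)
        =a_1\S(a_3) \otimes v(a_2).
\end{split}
\end{equation}
Therefore $(\pi \otimes \id)\D u=0$ and $(\id \otimes \pi)\D v=0.$ The
maps $(\pi \otimes \id)\D$ and $(\id \otimes \pi)\D$ merely detach an
end arrow from a nontrivial path, so both have kernel $kQ_0.$ Hence
$u$ and $v$ take values in degree zero, as required. \hfill$\square$

\medskip

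\noindent{\bf Proof of (1)$\Rightarrow$(2) in Theorem \ref{main1}:}
Label the arrows $x \to y$ as $(x,y,i),$ where $i$ runs over a set
depending only on the conjugacy class of $yx^{-1}.$ Let $G$ act on
both sides by moving the endpoints and keeping the label:
$$g(x,y,i)h=(gxh,gyh,i).$$
Together with the group law, this defines a graded coalgebra map $\M$
on $(kQ \otimes kQ)_{\le 1},$ associative and unital in these degrees.
Put $\S(g)=g^{-1},$ and $\S(e)=-y^{-1}ex^{-1}$ for an arrow
$e:x \to y.$ The arrow $y^{-1}ex^{-1}$ goes from $y^{-1}$ to $x^{-1},$
so $\S$ reverses the coproduct. Moreover
$$\S(y)e+\S(e)x=0=y\S(e)+e\S(x).$$
Now apply Proposition \ref{low} with $\Phi,\alpha,\beta$ the counits.
\hfill$\square$

\medskip

We turn to arbitrary pointed Majid algebras. Here the hypothesis of
Proposition \ref{low} holds automatically.

\begin{theorem}\label{main2}
For every pointed Majid algebra $H$ there are a Hopf quiver $Q$ and a
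graded Majid algebra structure on $kQ$ which contains $\gr H$ as a
large graded sub Majid algebra. The quiver $Q$ is unique up to
isomorphism.
\end{theorem}

\noindent{\bf Proof:} Put $A=\gr H,$ so that $A(0)=kG.$ The coproduct
makes $A(1)$ a $kG$-bicomodule. It is therefore the direct sum, over
$x,y \in G,$ of the spaces
$\{m \in A(1) \mid \D(m)=y \otimes m+m \otimes x\}.$ Take $G$ as the
set of vertices of $Q,$ and a basis of each such space as the set of
arrows $x \to y.$ Then $A_{\le 1}=(kQ)_{\le 1}$ as graded coalgebras.
Restrict the structure maps of $A$ to total degree at most one, and
extend the functionals by zero. The axioms hold in these degrees
because they hold in $A.$ So Proposition \ref{low} makes $kQ$ a graded
Majid algebra, and $Q$ is a Hopf quiver by Theorem \ref{main1}.

By Lemma \ref{ext} the identity of $A_{\le 1}$ extends to a graded
coalgebra map $\iota:A \To kQ.$ In degree $n \ge 1$ it is the map
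(\ref{inj}), so it is injective. The equalities
$\iota\M=\M(\iota \otimes \iota)$ and $\iota\S=\S\iota$ hold in
degrees at most one, hence everywhere by the uniqueness in Lemma
\ref{ext}. The unit and the functionals live in degree zero, so
$\iota$ preserves them too. Finally, $Q$ is unique by Lemma
\ref{count}. \hfill$\square$

\begin{remark}
The brevity of this construction does not depend on pointedness. Of
the coalgebra $kQ,$ Proposition \ref{low} uses only Lemma \ref{ext}
and the injectivity of $(\pi \otimes \id)\D$ and $(\id \otimes \pi)\D$
in positive degrees. Every cotensor coalgebra has these properties,
the first by \cite{n} and the second by its definition. So for any
graded Majid algebra $A,$ the cotensor coalgebra of $A(1)$ over $A(0)$
is a graded Majid algebra, and $\iota$ is a morphism into it. It is an
embedding whenever $\pi^{\otimes n}\D^{(n-1)}$ is injective on $A(n)$
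for all $n \ge 1,$ as in the situation of \cite[Theorem 3.7]{yz}.
\end{remark}

\section{Some Consequences}

We first recover the parametrization of graded structures in
\cite[Proposition 3.3]{h}. Fix a Majid algebra structure
$(kG,\Phi,\S,\alpha,\beta)$ on $kQ_0.$ In our terms, a
$(kG,\Phi)$-Majid bimodule structure on $kQ_1$ is an extension of the
group law to a graded coalgebra map $(kQ \otimes kQ)_{\le 1} \To kQ$
satisfying (\ref{ass}) and (\ref{unit}) in total degree one, with
$\Phi$ extended by zero.

\begin{corollary}
Restriction is a bijection from the graded Majid algebra structures on
$kQ$ extending the given one on $kQ_0$ to the $(kG,\Phi)$-Majid
bimodule structures on $kQ_1.$
\end{corollary}

\noindent{\bf Proof:} By Proposition \ref{low} it suffices to show
that a Majid bimodule admits exactly one suitable $\S$ in degree one.
For an arrow $e:x \to y,$ axiom (\ref{anti}) reads
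$$\alpha(y)y^{-1}e+\alpha(x)\S(e)x=0, \qquad
\beta(y)y\S(e)+\beta(x)ex^{-1}=0.$$
As in the proof of Theorem \ref{main1}, $\rho_x$ is bijective on
$kQ_1$ and translates endpoints by $x.$ So the first equation has a
unique solution $\S(e).$ It is a combination of arrows
$y^{-1} \to x^{-1},$ whence $\S$ reverses the coproduct. By
(\ref{ass}),
\begin{gather*}
(y\S(e))x=\frac{\Phi(y,y^{-1},x)}{\Phi(y,x^{-1},x)}\,y(\S(e)x)
=-\frac{\alpha(y)\Phi(y,y^{-1},y)}{\alpha(x)\Phi(y,x^{-1},x)}\,e,\\
(ex^{-1})x=\frac{\Phi(x,x^{-1},x)}{\Phi(y,x^{-1},x)}\,e.
\end{gather*}
Since $\alpha(g)\beta(g)\Phi(g,g^{-1},g)=1$ by (\ref{zig}), the second
equation holds after applying the bijection $\rho_x,$ and hence holds.
\hfill$\square$

\medskip

Next comes the analogue of Cartier's theorem \cite[Theorem 4.3]{h}.
That cocommutativity forces associativity is known, see \cite{ap}, and
the rest of the argument is classical.

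\begin{theorem}
Let $k$ have characteristic zero, and let $H$ be a cocommutative Majid
algebra with coradical $k1.$ Then $H$ is associative, its primitive
elements form a Lie algebra $\g,$ and $H \cong U(\g)$ as bialgebras.
In particular $H$ is a Hopf algebra generated by $\g.$
\end{theorem}

\noindent{\bf Proof:} Cocommutativity gives $I_\Phi=\id,$ so $H$ is an
ordinary bialgebra by (\ref{conj}). Hence $\g$ is a Lie algebra and
there is a bialgebra map $U(\g) \To H.$ It sends the span $U_n$ of
products of at most $n$ elements of $\g$ into $H_n.$ If $a \in H_1$
and $\e(a)=0,$ then $\D(a)-a \otimes 1-1 \otimes a$ lies in
$(\ker\e)^{\otimes 2}$ and vanishes in $(H/k1)^{\otimes 2},$ so it is
zero. Thus $H_1/H_0 \cong \g.$ For $n \ge 1$ consider
$$\operatorname{Sym}^n\g \To U_n/U_{n-1} \To H_n/H_{n-1}
\To (\g^{\otimes n})^{\mathfrak{S}_n}.$$
The first map is onto. The last is the injection (\ref{inj}), whose
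values are symmetric by cocommutativity. The composite sends
$x_1 \cdots x_n$ to
$\sum_\sigma x_{\sigma(1)} \otimes \cdots \otimes x_{\sigma(n)},$ so
it is bijective in characteristic zero. Therefore the middle map is
bijective for every $n,$ and so is $U(\g) \To H.$ \hfill$\square$

\section{Summary}

The quiver theorem for pointed Majid algebras rests on two facts.
Translations by group-likes are coalgebra automorphisms, and a graded
Majid algebra structure on a path coalgebra can be specified and
checked in degrees zero and one. The first forces the quiver to be a
Hopf quiver. The second, applied to the translation of labelled
arrows, gives a Hopf algebra on every Hopf quiver, and applied to
$\gr H$ it gives the embedding theorem.

\begin{thebibliography}{99}

\bibitem{ap} A. Ardizzoni and A. Pavarin, Bosonization for dual
quasi-bialgebras and preantipode, J. Algebra 390 (2013), 126--159;
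arXiv:1111.4325.

\bibitem{cm} W. Chin and S. Montgomery, Basic coalgebras, in: Modular
Interfaces (Riverside, CA, 1995), AMS/IP Stud. Adv. Math. 4, Amer.
Math. Soc., Providence, RI, 1997, 41--47.

\bibitem{cr} C. Cibils and M. Rosso, Hopf quivers, J. Algebra 254
(2002), 241--251; arXiv:math/0009106.

\bibitem{d} V. G. Drinfeld, Quasi-Hopf algebras, Leningrad Math. J. 1
(1990), 1419--1457.

\bibitem{h} H.-L. Huang, Quiver approaches to quasi-Hopf algebras,
J. Math. Phys. 50 (2009), 043501; arXiv:0902.1620.

\bibitem{mont} S. Montgomery, Hopf Algebras and Their Actions on
Rings, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc.,
Providence, RI, 1993.

\bibitem{n} W. D. Nichols, Bialgebras of type one, Comm. Algebra 6
(1978), 1521--1552.

\bibitem{voz} F. Van Oystaeyen and P. Zhang, Quiver Hopf algebras,
J. Algebra 280 (2004), 577--589.

\bibitem{y} J. Yu, A quiver approach to quasi-quantum groups with the
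Chevalley property, arXiv:2606.10946 (2026).

\bibitem{yz} J. Yu and X. Zhen, Quasi-quantum groups arising from
cotensor coquasi-Hopf algebras, arXiv:2610.08361 (2026).

\end{thebibliography}

\end{document}
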